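\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\newenvironment{reminder}[1]{\smallskip\par\noindent{\bf Reminder of #1 }\em}{\smallskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Aut}{\mathcal{A}}

\title{If a Ring Parser is Not Exponentially Confused,\\ it is No Faster than Valiant's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted CFG parsing we have a context-free grammar and a weight for every letter at each of $n$ positions, and we want the total weight of all parse trees. Testing whether a string is in the language is the case of indicator weights. Valiant's algorithm from 1975 solves the problem with $O(n^{\omega+\eps})$ ring operations, where $\omega$ is the matrix multiplication exponent.

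Abboud, Backurs and Vassilevska Williams (FOCS'15) showed that this exponent is optimal for a fixed grammar if the known $k$-Clique algorithms are optimal. That hypothesis has since been refuted. They had turned to cliques because a string of length $n$ has no room for two $n\times n$ matrices.

In this work, we get around the lack of room by reading an algorithm for multiplying matrices of dimension $\Omega(n)$ off the gates of the parser. This gives an unconditional and tight lower bound for a class of algebraic parsers that contains the weighted CYK, Earley and Valiant algorithms. Every noncommutative arithmetic circuit that parses the Dyck language has $\Omega(n^{\omega}/\log^3(\kappa n))$ multiplications. Here $\kappa$, the \emph{confusion}, is the largest number of mutually incompatible partial parses that meet in one multiplication. Valiant's parser has $\kappa=1$, and any such circuit of size $O(n^{\omega-\eps})$ must have $\kappa\ge 2^{\Omega(n^{\eps/3})}$.

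The bound also holds for circuits that only recognize the language. For online circuits it rises to $\Omega(n^3/\log^4(\kappa n))$, which matches CYK. We do not obtain a lower bound for arbitrary algorithms.
\end{abstract}

\section{Introduction}

Context-free grammars describe programming languages, natural language syntax and RNA structure. In many of these uses one needs more than a yes or no answer: the number of parses, their total probability, or a representation of all of them. The general parsing algorithms deliver each of these by running the same sums and products on a different kind of weight~\cite{Goo99}.

We will work with the following definitions. Let $\mathcal{G}$ be a grammar over an alphabet $\Sigma$. For every position $p\in[n]$ and letter $\sigma\in\Sigma$, let $x_{p,\sigma}$ be a variable, the weight of $\sigma$ at position $p$. The \emph{inside polynomial} of $\mathcal{G}$ at length $n$ is
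\[
I_{\mathcal{G},n}=\sum_{w\in\Sigma^n}(\text{number of parse trees of }w)\cdot x_{1,w_1}x_{2,w_2}\cdots x_{n,w_n}.
\]
Substituting the indicator weights of a string counts its parse trees, and in particular decides whether it is in the language. The variables do not commute, since weights may be matrices or formal sums of derivations. The grammar is fixed and $n$ grows.

The question of this paper is: \emph{how many operations does it take to compute the inside polynomial?}

The CYK and Earley algorithms~\cite{You67,Ear70} use $O(n^3)$ operations. Valiant~\cite{Val75} arranged the work as a sequence of matrix products, which gives $O(n^{\omega+\eps})$ operations for every $\eps>0$; see~\cite{BS07} for the weighted form. Every later improvement to this exponent has come from an improvement to $\omega$. OpenAI recently proved $\omega\le 9/4$~\cite{Ope26a}, and has announced that this value is exact~\cite{Ope26b}.

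It is natural to expect that matrix multiplication is also necessary. Harrison and Havel~\cite{HH74} wrote matrices into the input string, but only matrices of dimension about $\sqrt n$ fit, so this approach stops at $n^{\omega/2}$. Lee~\cite{Lee02} wrote the matrices into the grammar. Her bound is tight, but it needs a grammar of size $n^6$. Abboud, Backurs and Vassilevska Williams~\cite{ABV15} observed that the obstacle is one of input size, and changed the source problem. They reduced $k$-Clique to recognition for one fixed grammar, and concluded that Valiant's exponent is optimal if $k$-Clique requires $n^{\omega k/3-o(k)}$ time.

Their reduction is unaffected by later work, but its hypothesis has been refuted (see~\cite{BM26} for references), as has the related Hyperclique Hypothesis~\cite{ALPPW26,Fis26}. So the reduction no longer explains the exponent $\omega$. It never related parsing to matrix multiplication itself, and the obstacle of input size is still in place.

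\paragraph{Main Result}
We prove a tight lower bound directly in terms of $\omega$, for a fixed grammar and with no unproved hypothesis. The price is a restriction on the algorithm, which we now describe.

Fix any field $\F$, and let $\omega$ be its matrix multiplication exponent. A \emph{circuit} has variables and elements of $\F$ at its leaves. Every other gate is a linear combination $cg+c'h$ with $c,c'\in\F$, or an ordered product $g\cdot h$, of two earlier gates. Thus a circuit is a parser that is correct in every ring containing $\F$ in its center. A \emph{word} is a product of variables, and it \emph{spells} the string obtained by erasing the positions. We write $g[W]$ for the coefficient of the word $W$ in the value of the gate $g$.

Every gate has an inside and an outside. Add a fresh variable $y$ to the value of a gate $v$, and let $\partial_v f[a,b]$ be the coefficient of the word $a\,y\,b$ in the resulting value of the output $f$. A \emph{derivation} at a product gate $v=g\cdot h$ is a quadruple of words $(a,\ell,r,b)$ with
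\[
\partial_v f[a,b]\ne0,\qquad g[\ell]\ne0,\qquad h[r]\ne0 .
\]
We call $\ell$ and $r$ its left and right factors. It is \emph{grammatical} if $a\ell rb$ spells a string of the language.

\begin{definition}[Confusion]
Two grammatical derivations at the same gate \emph{conflict} if replacing the left factor of one by that of the other, or the right factor of one by that of the other, gives a derivation that is not grammatical. The \emph{confusion} $\kappa\ge1$ of a circuit is the largest size of a set of pairwise conflicting derivations at one gate.
\end{definition}

Confusion ignores positions entirely. A circuit may add up constituents that lie anywhere in the input, multiply such sums, and cancel the misplaced terms later, all at no cost in confusion. This is what fast matrix multiplication does. Confusion only counts how many \emph{kinds} of constituent are mixed in one multiplication. If the words of every gate fall into at most $N$ classes of the syntactic congruence of the language, then $\kappa\le N^2$, because exchanging congruent factors does not affect membership. Parsers that keep different nonterminals in different registers have $\kappa=1$ (Lemma~\ref{lem:typed}).

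Our hard language is the Dyck language $\Dy$ of balanced strings over two kinds of brackets. A circuit \emph{parses} $\Dy$ at length $n$ if it computes
\[
\sum_{w\in\Dy,\ |w|=n}x_{1,w_1}\cdots x_{n,w_n},
\]
which is the inside polynomial of an unambiguous grammar for $\Dy$. A single string is easy to test with a stack. With several candidate letters at each position, however, this is essentially Greibach's hardest context-free language~\cite{Gre73}.

\begin{theorem}\label{thm:main}
Let $n$ be even. Every circuit of confusion $\kappa$ that parses $\Dy$ at length $n$ has
\[
\Omega\!\left(\frac{n^{\omega}}{\log^3(\kappa n)}\right)
\]
product gates. The implied constant is absolute.
\end{theorem}

To see that this is tight, we check that Valiant's algorithm is at the very bottom of the confusion scale.

\begin{theorem}\label{thm:upper}
For every grammar $\mathcal{G}$ in Chomsky normal form and every $\eps>0$, the polynomial $I_{\mathcal{G},n}$ has a circuit with $O(n^{\omega+\eps})$ gates and confusion $1$. In particular, such a circuit parses $\Dy$.
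\end{theorem}

So among circuits of confusion $2^{n^{o(1)}}$, the exponent of context-free parsing is exactly $\omega$. A circuit that saves a factor $n^{\eps}$ over Valiant's must mix $2^{\Omega(n^{\eps/3})}$ incompatible partial parses in a single gate. With the announced value of $\omega$, the lower bound is $n^{9/4-o(1)}$, for a polynomial in only $4n$ variables. None of our proofs uses that value.

These results fall short of a lower bound for all algorithms, which is what~\cite{ABV15} gave conditionally. They do not cover algorithms that branch on the input or that use commutativity of the weights, as the new hyperclique algorithms do. They give nothing for confusion $2^{\Omega(n)}$. Removing the dependence on $\kappa$ would give an $n^{\omega-o(1)}$ lower bound for unrestricted noncommutative circuits, and we do not know how to do this.

\subsection{More Results}

The proof of Theorem~\ref{thm:main} turns the gates of a parser into a decomposition of a trilinear form. The same construction handles two other versions of the problem.

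\paragraph{Recognition}
A limitation of Lee's bound, removed in~\cite{ABV15}, was that it asked the parser for much more than a yes or no answer. In our setting, a recognizer should be free to give the strings of the language any nonzero weights it likes. We say that a circuit \emph{recognizes} $\Dy$ at length $n$ if its output consists of exactly the words $x_{1,w_1}\cdots x_{n,w_n}$ with $w\in\Dy$, with arbitrary nonzero coefficients. This freedom does not help.

\begin{theorem}\label{thm:rec}
Let $n$ be even. Every circuit of confusion $\kappa$ that recognizes $\Dy$ at length $n$ has $\Omega(n^{\omega}/\log^3(\kappa n))$ product gates.
\end{theorem}

\paragraph{Online Parsing}
In the online problem the answer for each prefix is due before the next position is read. No truly subcubic algorithm is known; see~\cite{DG24} for a reduction to online matrix-vector multiplication. The classical lower bound, for multitape Turing machines, is $\Omega(n^2/\log n)$~\cite{Sei86}. The clique reduction gives the online problem no more than the offline exponent.

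An \emph{online} circuit for length $n$ has an output $f_t$ for every even $t\le n$, which recognizes $\Dy$ at length $t$. Only variables with positions at most $t$ may have a path to $f_t$. Its confusion is the maximum over the outputs. CYK is such a circuit, with $O(n^3)$ gates and confusion $1$.

\begin{theorem}\label{thm:online}
Let $n$ be even. Every online circuit of confusion $\kappa$ for length $n$ has $\Omega(n^{3}/\log^4(\kappa n))$ product gates.
\end{theorem}

Thus in this model fast matrix multiplication is necessary for offline parsing and cannot lower the exponent of online parsing.

\paragraph{Remark}
Several ingredients come from earlier work. The layout of three gadgets that are compared in pairs is from~\cite{ABV15}. Obtaining a rank decomposition from the multiplications of a circuit goes back to Strassen~\cite{Str73}, and running an automaton over a noncommutative circuit is standard~\cite{AJS09}. The closest earlier use of automata that we know is by Carmosino, Impagliazzo, Lovett and Mihajlin~\cite{CILM18}, who transfer lower bounds from large alphabets to small ones, at a polynomial loss. Palindromes are the classical way to constrain noncommutative computation~\cite{Nis91,LMS16}, and a set of conflicting derivations is a fooling set, as used for grammars in~\cite{Fil11}. Theorem~\ref{thm:rec} also uses the separation lemma of~\cite{Ope26a}.

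\paragraph{Proof Outlines}
Slide three blocks of brackets to offsets $i$, $j$ and $k$, and fill the rest of the input with trivial balanced pairs. Each two blocks are tied together by a long run of nested brackets, which we call a \emph{wire}. The two ends of a block each reveal its offset. If we group the six ends into three matched pairs, then the requirement that both ends of each block agree is precisely the matrix multiplication form $\sum A_{ij}B_{jk}C_{ki}$. The indices of the matrices are positions in the input, so no entry ever has to be written down.

Each term of the output passes through one multiplication that first joins the first block to the third. If that multiplication keeps the three pairs of ends intact, it contributes a form of rank one. If it does not, then one of its factors contains a whole end of a wire and none of the other end. A gate of confusion $\kappa$ can do this for only $\kappa$ contents of the wire at each way of cutting the blocks. Wires of length $O(\log(\kappa n))$ therefore have some content that avoids all such gates.

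\paragraph{Notation and Preliminaries}
The opening brackets are $0,1$ and the closing brackets are $0',1'$. For $z=z_1\cdots z_D\in\{0,1\}^D$ we write $\bar z=z_D'\cdots z_1'$, so that $z\bar z\in\Dy$. A word is \emph{aligned} if its positions are $1,2,\dots,n$ in order. Logarithms are to base $2$.

The \emph{rank} of a trilinear form is the least number of products of three linear forms, one in each group of variables, that sum to it. We write
\[
\langle m,m,m\rangle=\sum_{i,j,k\in[m]}A_{ij}B_{jk}C_{ki}.
\]
We use the following standard facts~\cite[Chapter 15]{BCS97}.
\begin{enumerate}
\item The rank of $\langle m,m,m\rangle$ is at least $m^{\omega}$.
\item For every $\eps>0$, two $m\times m$ matrices can be multiplied with $O(m^{\omega+\eps})$ operations by a bilinear algorithm. Such an algorithm multiplies linear combinations of entries of the first matrix by linear combinations of entries of the second, in this order, and outputs linear combinations of the products.
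\item The exponent $\omega$ does not change under field extension.
\item If the direct sum of $p$ copies of $\langle m,m,m\rangle$ has border rank at most $R$, where $R>p$, then $p\,m^{\omega}\le R$~\cite{Sch81}.
\end{enumerate}

\section{Matrix Multiplication to CFG Parsing}
\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. For later use, we assume only that the circuit recognizes $\Dy$ at length $n$. Let $f$ be its output, $s$ its number of product gates, and $\kappa$ its confusion.

We may assume $s\le n^3$, since otherwise all of our lower bounds hold. Set
\[
D=\lfloor\log(\kappa n^6)\rfloor+1,\qquad K=2D+2,\qquad Q=3K+5,\qquad m=\lfloor n/12\rfloor .
\]
If $6K>n$, then $D=\Omega(n)$ and our bounds ask only for $s=\Omega(1)$, which holds because $f$ is not linear. So assume $6K\le n$. Then $n\ge24$, $m\geq 2$ and $Q\le n$, and therefore
\begin{equation}\label{eq:room}
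\kappa\, s\, Q^3<2^D .
\end{equation}

\paragraph{The string}
For $z\in\{0,1\}^D$, define three blocks of length $K$:
\[
\alpha=0\ z\ z\ 0,\qquad \beta=0'\ \bar z\ z\ 0,\qquad \gamma=0'\ \bar z\ \bar z\ 0' .
\]
The string $\alpha\beta\gamma$ is balanced. Number its letters $1,\dots,3K$. Letter $1$ is matched with letter $3K$, letter $K$ with $K+1$, and letter $2K$ with $2K+1$. The remaining letters form three \emph{wires}, each of which matches a copy of $z$ with a copy of $\bar z$:
\begin{center}
\begin{tabular}{c|c|c}
wire & opening end & closing end\\ \hline
1 & $2,\dots,D+1$ & $2K+D+2,\dots,3K-1$\\
2 & $D+2,\dots,K-1$ & $K+2,\dots,K+D+1$\\
3 & $K+D+2,\dots,2K-1$ & $2K+2,\dots,2K+D+1$
\end{tabular}
\end{center}
Inserting copies of $00'$ before, between or after the blocks keeps the string balanced and does not change this matching.

For $i,j,k\in[m]$, the blocks will be placed immediately after the positions
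\[
o_\alpha(i)=2i,\qquad o_\beta(j)=2m+K+2j,\qquad o_\gamma(k)=4m+2K+2k .
\]
The last block then ends at a position at most $6m+3K\le n$.

\paragraph{The automaton}
The circuit handles many words that are not aligned, so we describe our strings by an automaton $\Aut_z$ that can read any word.

It has a path of states $0,1,\dots,3K$. For $e\in[3K]$, \emph{edge $e$} goes from state $e-1$ to state $e$ and is labeled by letter $e$ of $\alpha\beta\gamma$. At each of the states $0,K,2K,3K$ there is also a \emph{loop} of two edges, labeled $0$ and then $0'$, through an extra state of its own. There are $Q$ states in total. The \emph{level} of a path state is its number, and an extra state has the level of the state where its loop is attached. The underlying graph does not depend on $z$, and neither does the distinction between edges with opening and closing labels.

An edge with label $\sigma$ can read any variable $x_{p,\sigma}$, with six exceptions. The following edges can read only at the listed positions, where the index ranges over $[m]$, and they \emph{record} that index:
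\begin{center}
\begin{tabular}{c|cccccc}
edge & $1$ & $K$ & $K+1$ & $2K$ & $2K+1$ & $3K$\\ \hline
position & $o_\alpha(i')+1$ & $o_\alpha(i)+K$ & $o_\beta(j)+1$ & $o_\beta(j')+K$ & $o_\gamma(k)+1$ & $o_\gamma(k')+K$\\
record & $i'$ & $i$ & $j$ & $j'$ & $k$ & $k'$
\end{tabular}
\end{center}
A \emph{run} on a word is a walk that reads the word. It is \emph{accepting} if it goes from state $0$ to state $3K$. An accepting run uses each path edge exactly once, so it records all six indices, and its word spells a string of $\Dy$. Define the trilinear form
\[
T_z=\sum_{W}\ \sum_{\text{accepting runs on }W} f[W]\cdot A_{ij}\,B_{j'k}\,C_{k'i'} ,
\]
where the indices are those recorded by the run. The sum is finite because $f$ has finitely many words.

\paragraph{The proof.}
We will compute $T_z$ in two ways, once from the output and once from the gates.

\begin{claim}\label{cl:output}
For every $z$ we have $T_z=\sum_{i,j,k\in[m]}c_{ijk}A_{ij}B_{jk}C_{ki}$ with all $c_{ijk}\ne0$. If the circuit parses $\Dy$, then $T_z=\langle m,m,m\rangle$.
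\end{claim}

\begin{proof}
Only aligned words have a nonzero coefficient in $f$. An accepting run uses the edges $1,\dots,K$ consecutively. On an aligned word, edges $1$ and $K$ therefore read positions that differ by $K-1$, and so $i=i'$. In the same way $j=j'$ and $k=k'$.

Conversely, fix $i,j,k\in[m]$. An accepting run on an aligned word records these indices exactly when it goes around the four loops
\[
i,\qquad m+j-i,\qquad m+k-j,\qquad (n-o_\gamma(k)-K)/2
\]
times. These are nonnegative integers. So there is exactly one pair of an aligned word and an accepting run that records $i,j,k$. That word spells a string of $\Dy$, so its coefficient $c_{ijk}$ is nonzero, and it is $1$ if the circuit parses $\Dy$.
\end{proof}

For the second computation, we sort the contributions to a coefficient by the multiplication at which two given letters first meet. We use the notation $\partial_v u$ for any gate $u$, with $u$ in the role of the output.

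\begin{lemma}\label{lem:junction}
Let $W$ be a word in which two occurrences of variables are distinguished. For every gate $u$,
\[
u[W]=\sum_{v=g\cdot h}\ \sum_{W=a\ell rb}\partial_v u[a,b]\cdot g[\ell]\cdot h[r].
\]
The outer sum is over all product gates. The inner sum is over the factorizations that have the earlier distinguished occurrence in $\ell$ and the later one in $r$.
\end{lemma}

\begin{proof}
We use induction on $u$. If $u$ is a leaf, both sides are zero, because $W$ has at least two letters. If $u$ is a linear combination of two gates, then both sides are that combination of the corresponding quantities.

Let $u=u_1\cdot u_2$. Then $\partial_u u[a,b]$ is $1$ if $a$ and $b$ are empty, and $0$ otherwise. For $v\ne u$, the definition gives
\begin{equation}\label{eq:leibniz}
\partial_v u[a,b]=\sum_{b=b_1b_2}\partial_v u_1[a,b_1]\cdot u_2[b_2]+\sum_{a=a_1a_2}u_1[a_1]\cdot\partial_v u_2[a_2,b].
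\end{equation}
Now $u[W]=\sum_{W=W_1W_2}u_1[W_1]\,u_2[W_2]$. The factorizations that separate the two distinguished occurrences give the term $v=u$ of the lemma. When both occurrences are in $W_1$, we expand $u_1[W_1]$ by induction, and when both are in $W_2$, we expand $u_2[W_2]$. Since $\partial_u u_1=\partial_u u_2=0$, only gates $v\ne u$ arise. These two cases give the first and second sums of~\eqref{eq:leibniz}, respectively.
\end{proof}

Apply Lemma~\ref{lem:junction} to every term of $T_z$, distinguishing the letters read by edges $K$ and $2K+1$. A factorization $W=a\ell rb$ cuts the run at three states $\tau=(s_1,s_2,s_3)$. It has the first of these letters in $\ell$ and the second in $r$ exactly when the levels $\lambda_1,\lambda_2,\lambda_3$ of the three states satisfy
\[
\lambda_1<K\le\lambda_2\le 2K<\lambda_3 .
\]
Call such a triple $\tau$ a \emph{cut}. There are at most $Q^3$ cuts. A derivation $(a,\ell,r,b)$ \emph{follows} $\tau$ in $\Aut_z$ if there are runs
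\[
0\xrightarrow{\ a\ }s_1\xrightarrow{\ \ell\ }s_2\xrightarrow{\ r\ }s_3\xrightarrow{\ b\ }3K .
\]
We obtain
\begin{equation}\label{eq:split}
T_z=\sum_{v=g\cdot h}\ \sum_{\text{cuts }\tau}T_{z,v,\tau},
\qquad
T_{z,v,\tau}=\sum\partial_v f[a,b]\,g[\ell]\,h[r]\cdot A_{ij}B_{j'k}C_{k'i'} .
\end{equation}
The last sum is over all derivations at $v$ and all choices of the four runs above.

A cut is \emph{central} if $\lambda_1>0$, $K<\lambda_2<2K$ and $\lambda_3<3K$. The next two claims show that central cuts are cheap and that the other cuts can be avoided.

\begin{claim}\label{cl:central}
If $\tau$ is central, then $T_{z,v,\tau}$ has rank at most $1$.
\end{claim}

\begin{proof}
The run on $\ell$ uses edges $K$ and $K+1$, and records exactly $i$ and $j$. The run on $r$ uses edges $2K$ and $2K+1$, and records exactly $j'$ and $k$. The runs on $a$ and $b$ record $i'$ and $k'$. Once $\tau$ is fixed, the runs are chosen independently of each other. Hence
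\[
T_{z,v,\tau}=\Big(\sum_{\ell,\text{ run}}g[\ell]\,A_{ij}\Big)\Big(\sum_{r,\text{ run}}h[r]\,B_{j'k}\Big)\Big(\sum_{a,b,\text{ runs}}\partial_v f[a,b]\,C_{k'i'}\Big),
\]
which is a product of three linear forms.
\end{proof}

\begin{claim}\label{cl:avoid}
There is a $z\in\{0,1\}^D$ such that $T_{z,v,\tau}=0$ for every product gate $v$ and every cut $\tau$ that is not central.
\end{claim}

\begin{proof}
Fix $v$ and a cut $\tau$ that is not central. Say that $z$ \emph{hits} $(v,\tau)$ if some derivation at $v$ follows $\tau$ in $\Aut_z$. Such a derivation is grammatical. If $z$ does not hit $(v,\tau)$, then the sum defining $T_{z,v,\tau}$ is empty. We show that at most $\kappa$ strings hit $(v,\tau)$.

In a derivation that follows $\tau$, the left factor reads the path edges $\lambda_1+1,\dots,\lambda_2$, and the right factor reads the path edges $\lambda_2+1,\dots,\lambda_3$. At least one of the following four cases holds. In each, one factor reads a whole end of some wire and none of its other end.
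\begin{itemize}
\item If $\lambda_1=0$, the left factor reads the opening end of wire 1 and none of its closing end.
\item If $\lambda_3=3K$, the right factor reads the closing end of wire 1 and none of its opening end.
\item If $\lambda_2=K$, the right factor reads the closing end of wire 2 and none of its opening end.
\item If $\lambda_2=2K$, the left factor reads the opening end of wire 3 and none of its closing end.
\end{itemize}
Fix one such factor and wire. The choice depends only on $\tau$.

Suppose that $z\ne\hat z$ both hit $(v,\tau)$, and take a derivation for each. In the derivation for $z$, replace the chosen factor by the one for $\hat z$. Both derivations follow $\tau$, so the new word is read along a walk from $0$ to $3K$ in the common underlying graph. The pattern of opening and closing brackets along such a walk does not depend on $z$. Hence the new string can be balanced only by matching the two ends of each wire, as before. On the chosen wire, one end now comes from $z$ and the other from $\hat z$. At a coordinate where they differ, a $0$ is matched with $1'$ or a $1$ with $0'$. So the new derivation is not grammatical, and the two derivations conflict.

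Choosing one derivation for each string that hits $(v,\tau)$ thus gives a pairwise conflicting set, which has size at most $\kappa$. Over all $v$ and $\tau$, at most $\kappa sQ^3$ strings are excluded. By~\eqref{eq:room}, some $z$ remains.
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{reminder}{Theorem~\ref{thm:main}}
Let $n$ be even. Every circuit of confusion $\kappa$ that parses $\Dy$ at length $n$ has $\Omega(n^{\omega}/\log^3(\kappa n))$ product gates.
\end{reminder}

\begin{proof}
Take $z$ from Claim~\ref{cl:avoid}. By~\eqref{eq:split} and Claim~\ref{cl:central},
\begin{equation}\label{eq:rank}
\operatorname{rank}(T_z)\le s\,Q^3 .
\end{equation}
By Claim~\ref{cl:output}, $T_z=\langle m,m,m\rangle$, which has rank at least $m^{\omega}$. Hence $s\ge m^{\omega}/Q^3$. Since $m\ge n/24$, $\omega\le3$ and $Q=O(\log(\kappa n))$, the theorem follows.
\end{proof}

\section{Matrix Multiplication to CFG Recognition}
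\label{sec:rec}

In this section we prove Theorem~\ref{thm:rec}. For a recognizer, Claim~\ref{cl:output} gives a form that has the same terms as matrix multiplication, but with unknown nonzero coefficients. Cohn and Umans~\cite{CU13} studied the rank of such forms and related it to $\omega$, with a loss in the exponent. The separation lemma of OpenAI~\cite{Ope26a} removes the loss. We include its short proof, with polynomial multiplication in place of roots of unity so that it works in every characteristic. We claim no novelty for Lemma~\ref{lem:sep}, and Lemma~\ref{lem:support} is a direct consequence of it.

Extending the field does not increase rank and does not change $\omega$, so we may assume that $\F$ is infinite. We write $p\odot T$ for the direct sum of $p$ copies of $T$. We write $S\unrhd T$ if $S$ \emph{degenerates} to $T$. This means that substituting linear forms for the variables of $S$, within each group and with coefficients that are Laurent polynomials in a parameter $\delta$, gives $T+O(\delta)$. Degeneration is transitive, respects direct sums and tensor products, and does not increase border rank~\cite{BCS97}.

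For a form in three groups of variables $X,Y,Z$, let $E_X=\sum_{u\in[m]}x\,y_u z_u$ be the inner product of length $m$ between the two groups other than $X$. For the groups $A,B,C$ we have $E_A\otimes E_B\otimes E_C\cong\langle m,m,m\rangle$.

\begin{lemma}[Separation~\cite{Ope26a}]\label{lem:sep}
Let $T=\sum_{t\in[m]}T_t$, where $T_t$ is a trilinear form in the sets of variables $X,Y_t,Z_t$. Suppose that the sets $Y_t$ are pairwise disjoint, and so are the sets $Z_t$. Then
\[
4m\odot T\ \unrhd\ \bigoplus_{t\in[m]}T_t\otimes E_X .
\]
\end{lemma}

\begin{proof}
Let $H=\sum x_\rho y_\mu z_\nu$, summed over the integers with $\rho+\mu+\nu=0$, $2\le\rho\le2m$, $|\mu|\le m-1$ and $-2m\le\nu\le-2$. It computes some of the coefficients of a product of two polynomials with $2m-1$ coefficients each. By interpolation its rank is at most $4m-3$, so $4m\odot T\unrhd T\otimes H$.

In $T\otimes H$ keep only the following variables, for $g,u,w,t\in[m]$, and scale them as shown:
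\[
\delta^{g^2}(x,2g)\ \text{ for }x\in X,\qquad
\delta^{tu-t^2}(y,u-t)\ \text{ for }y\in Y_t,\qquad
\delta^{-tw}(z,-w-t)\ \text{ for }z\in Z_t .
\]
What remains is one copy of $T_t$ for each $(t,g,u,w)$ with $u-w=2(t-g)$. The exponent of $\delta$ on this copy is
\[
g^2-t^2+t(u-w)=(g-t)^2 .
\]
It is nonnegative, and it is zero exactly when $g=t$ and $u=w$. The surviving copies with different $t$ use disjoint variables, and those with a given $t$ form $T_t\otimes E_X$.
\end{proof}

\begin{lemma}\label{lem:support}
If all $c_{ijk}$ are nonzero, then $T=\sum_{i,j,k\in[m]}c_{ijk}A_{ij}B_{jk}C_{ki}$ has rank at least $m^{\omega}/64$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sep} three times. First split $T$ according to $k$, so that the parts share only $A$-variables. Next split each part according to $j$, so that the new parts share only $C$-variables. Finally split each of these according to $i$, so that they share only a $B$-variable. This gives
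\[
(4m)^3\odot T\ \unrhd\ \bigoplus_{i,j,k}\big(c_{ijk}A_{ij}B_{jk}C_{ki}\big)\otimes E_A\otimes E_B\otimes E_C\ \cong\ m^3\odot\langle m,m,m\rangle .
\]
The right side therefore has border rank at most $64m^3\operatorname{rank}(T)$, a number greater than $m^3$. By the fourth fact in the preliminaries, $m^3\cdot m^{\omega}\le64m^3\operatorname{rank}(T)$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:rec}}
Let $n$ be even. Every circuit of confusion $\kappa$ that recognizes $\Dy$ at length $n$ has $\Omega(n^{\omega}/\log^3(\kappa n))$ product gates.
\end{reminder}

\begin{proof}
The proof of~\eqref{eq:rank} used only that the circuit recognizes $\Dy$. By Claim~\ref{cl:output} and Lemma~\ref{lem:support}, we get $s\,Q^3\ge m^{\omega}/64$.
\end{proof}

\section{Matrix-Vector Products to Online Parsing}
\label{sec:online}

In this section we prove Theorem~\ref{thm:online}. We fix the offset of the third block and look at the output that is due when this block ends. That output contains a matrix-vector product, and the multiplications for it must be performed while the block is being read.

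Consider an online circuit with $s$ product gates and confusion $\kappa$. Choose $D,K,Q,m$ as in Section~\ref{sec:main}, with the same assumptions $s\le n^3$ and $6K\le n$. For $k\in[m]$, let $t_k=o_\gamma(k)+K$, which is even and at most $n$. Define the \emph{time} of a gate to be the largest position of a variable that has a path to it, or $0$ if there is none. Let $V_k$ be the set of product gates whose time lies in $[t_k-K+1,\,t_k]$.

\begin{claim}\label{cl:online}
For every $k\in[m]$ we have $|V_k|\ge m^2/Q^3$.
\end{claim}

\begin{proof}
Repeat the construction of Section~\ref{sec:main} with the output $f_{t_k}$, and allow edges $2K+1$ and $3K$ to record only the index $k$. An aligned word now has positions $1,\dots,t_k$, so its run does not use the last loop. The proof of Claim~\ref{cl:output} gives
\[
T_z=\sum_{i,j\in[m]}c_{ij}\,A_{ij}B_{jk}C_{ki},\qquad c_{ij}\ne0 .
\]
The coefficients $c_{ij}B_{jk}C_{ki}$ of the $m^2$ variables $A_{ij}$ are linearly independent. Hence $T_z$ has rank at least $m^2$.

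Equation~\eqref{eq:split} and Claims~\ref{cl:central} and~\ref{cl:avoid} hold with the same proofs. Take $z$ from Claim~\ref{cl:avoid}, and suppose that $T_{z,v,\tau}\ne0$. Then $\partial_v f_{t_k}\ne0$, so $v$ has a path to $f_{t_k}$, and its time is at most $t_k$. Also, the right factor of some derivation at $v$ is read along a run that uses edge $2K+1$. It therefore contains a variable with position $o_\gamma(k)+1=t_k-K+1$, and the time of $v$ is at least this. Thus $v\in V_k$. We conclude that $m^2\le\operatorname{rank}(T_z)\le|V_k|\,Q^3$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:online}}
Let $n$ be even. Every online circuit of confusion $\kappa$ for length $n$ has $\Omega(n^{3}/\log^4(\kappa n))$ product gates.
\end{reminder}

\begin{proof}
The numbers $t_k$ are distinct and even, so each gate lies in at most $K/2$ of the sets $V_k$. Summing Claim~\ref{cl:online} over $k$ gives $s\ge 2m^3/(KQ^3)$.
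\end{proof}

\section{CFG Parsing to Matrix Multiplication}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The algorithm is Valiant's, in the form given by Okhotin~\cite{Okh14}. We spell it out in order to verify its confusion.

A circuit is \emph{typed} by a grammar if every gate $v$ can be given a string $\theta(v)$ of terminals and nonterminals, subject to the following rules.
\begin{itemize}
\item The variable $x_{p,\sigma}$ has type $\sigma$. A nonzero constant has the empty type, and the constant $0$ may have any type.
\item A product $g\cdot h$ has type $\theta(g)\theta(h)$.
\item If $v$ is a linear combination of $g$ and $h$, then $\theta(v)$ derives both $\theta(g)$ and $\theta(h)$, in zero or more steps.
\item Every output has the start symbol as its type.
\end{itemize}
The weighted CYK algorithm is typed in the obvious way. So is the weighted Earley algorithm, where the type of an item is the part of its rule before the dot.

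\begin{lemma}\label{lem:typed}
A circuit that is typed by a grammar has confusion $1$ with respect to the language of that grammar.
\end{lemma}

\begin{proof}
Write $\sigma(W)$ for the string spelled by a word $W$. By induction on the gates, $g[W]\ne0$ implies that $\theta(g)$ derives $\sigma(W)$. By a second induction on $u$, using~\eqref{eq:leibniz} at product gates, $\partial_v u[a,b]\ne0$ implies that $\theta(u)$ derives $\sigma(a)\,\theta(v)\,\sigma(b)$. So for every derivation $(a,\ell,r,b)$ at a gate $g\cdot h$, the start symbol derives $\sigma(a)\,\theta(g)\theta(h)\,\sigma(b)$, and hence $\sigma(a\ell rb)$. All derivations are grammatical, and no two can conflict.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:upper}}
For every grammar $\mathcal{G}$ in Chomsky normal form and every $\eps>0$, the polynomial $I_{\mathcal{G},n}$ has a circuit with $O(n^{\omega+\eps})$ gates and confusion $1$. In particular, such a circuit parses $\Dy$.
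\end{reminder}

\begin{proof}
For $0\le i<j\le n$, let $M_{\mathbf A}[i,j]$ be the inside polynomial of the nonterminal $\mathbf A$ on the positions $i+1,\dots,j$. Then $M_{\mathbf A}[i,i+1]=\sum_{\mathbf A\to\sigma}x_{i+1,\sigma}$, and for $j>i+1$,
\[
M_{\mathbf A}[i,j]=\sum_{\mathbf A\to\mathbf{BC}}P_{\mathbf{BC}}[i,j],
\qquad
P_{\mathbf{BC}}[i,j]=\sum_{i<k<j}M_{\mathbf B}[i,k]\,M_{\mathbf C}[k,j].
\]
Pad with positions of weight zero until the number of indices is a power of two, and start with all entries of $P$ equal to zero.

The procedure $\textsc{Fill}(I,J)$ takes two intervals of indices of the same length $N$, a power of two, with $I$ to the left of $J$. It assumes that $M$ is known on all pairs inside $I$ and on all pairs inside $J$. It also assumes that on $I\times J$ the table $P$ holds exactly the terms with $\max I<k<\min J$. It computes $M$ on $I\times J$.

If $N=1$, then $P$ is complete and we apply the recurrence. Otherwise split the intervals into halves $I_1<I_2$ and $J_1<J_2$, and do the following. Each update is made for every pair $\mathbf{BC}$, with $M_{\mathbf B}$ on the left and $M_{\mathbf C}$ on the right.
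\begin{enumerate}
\item Call $\textsc{Fill}(I_2,J_1)$.
\item Add $M[I_1,I_2]\,M[I_2,J_1]$ to $P[I_1,J_1]$, and call $\textsc{Fill}(I_1,J_1)$.
\item Add $M[I_2,J_1]\,M[J_1,J_2]$ to $P[I_2,J_2]$, and call $\textsc{Fill}(I_2,J_2)$.
\item Add $M[I_1,I_2]\,M[I_2,J_2]+M[I_1,J_1]\,M[J_1,J_2]$ to $P[I_1,J_2]$, and call $\textsc{Fill}(I_1,J_2)$.
\end{enumerate}
Each update uses only known entries, and supplies exactly the values of $k$ that the next call is missing. With bilinear matrix multiplication, the cost satisfies $c(N)=4c(N/2)+O(N^{\omega+\eps})$, so $c(N)=O(N^{\omega+\eps})$. To compute the whole table, we solve its two halves recursively and then call $\textsc{Fill}$ on them. This takes $O(n^{\omega+\eps})$ gates.

Inside a bilinear product of $M_{\mathbf B}$ and $M_{\mathbf C}$, give the linear combinations on the left the type $\mathbf B$, and those on the right the type $\mathbf C$. Give the products, their linear combinations and the entries of $P_{\mathbf{BC}}$ the type $\mathbf{BC}$. Give the sums that form $M_{\mathbf A}$ the type $\mathbf A$. The circuit is then typed, and Lemma~\ref{lem:typed} applies.

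For the last statement, the rules
\[
\mathbf S\ \to\ \sigma\sigma'\ \mid\ \sigma\,\mathbf S\,\sigma'\ \mid\ \sigma\sigma'\,\mathbf S\ \mid\ \sigma\,\mathbf S\,\sigma'\,\mathbf S
\qquad(\sigma\in\{0,1\})
\]
generate every nonempty string of $\Dy$ exactly once. Adding a nonterminal for each letter and splitting the long rules gives an unambiguous grammar in Chomsky normal form.
\end{proof}

\end{document}
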